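\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of template estimation\\ with Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boissard, Le Gouic and Loubes showed that a measure observed through centered
random admissible deformations is recovered by the Wasserstein barycenter of
the observations. We derive their theorem from two facts: a convex function
lies above its tangents, and it lies below its chords. The proof uses neither
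Brenier's theorem, nor the existence and uniqueness theory of barycenters, nor
any vector-valued limit theorem or deviation inequality. The template needs no
density and no compact support. We also correct a factor $2$ in the original
error bound and obtain the best possible exponent.
\end{abstract}

\section{Introduction}

When an experiment is repeated, its outcomes often differ by a deformation of
the space in which they are recorded. Mixing the observed distributions then
blurs the shape that they share. The Wasserstein barycenter of Agueh and
Carlier \cite{AC} averages positions instead of masses, and is better suited
to such data. Boissard, Le Gouic and Loubes \cite{BLL} made this precise. If
$\mu_j=(T_j)_\#\mu$, where the $T_j$ are i.i.d.\ admissible deformations whose
mean is the identity, then the barycenter of $\mu_1,\dots,\mu_J$ converges
almost surely to the template $\mu$, and its deviations are exponentially
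unlikely. This is their main result (Theorem~4.3 of the arXiv text), and our
purpose is to give it an elementary proof.
\vskip .1in

Two routes have been used to identify the barycenter in such models. The first
is that of \cite{BLL}; see also \cite[Chapter~3]{PZ}, where the measures are
called compatible. It turns the barycenter problem into a multimarginal
transport problem, exhibits a solution by means of Brenier's theorem
\cite{Brenier}, and takes uniqueness from \cite{AC}. The second, followed by
Bigot and Klein \cite{BK} for population barycenters, goes through a dual
problem. Once the barycenter is identified, an average of random maps has to
be controlled. For this, \cite{BLL} quotes the strong law of large numbers in
Banach spaces \cite{LT} and Yurinskii's inequality \cite{Yur}. Rates under a
different hypothesis, the regularity of the transport potentials, are obtained
in \cite{LPRS} by means of Alexandrov geometry.
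\vskip .1in

Here we pull the observations back to the template and compare any candidate
with the expected answer in a single chain of inequalities. The chain shows
that the answer is a barycenter, and its equality case shows that there is no
other. This equality case only says that a differentiable function has zero
gradient at a minimum, and it replaces all the transport theory quoted above.
The probabilistic part follows from one chord inequality for
$u\mapsto\cosh\sqrt u$, which yields both the error bound and the almost sure
convergence.

The ingredients have a history. Coupling all the measures to a candidate comes
from \cite[Proposition~4.2]{AC}, and bounding the cost pair by pair comes from
\cite{BLL}. Lemma~\ref{lem:tangent} is a form of the easy half of the
optimality criterion of \cite{KS,RR}. The sub-Gaussian bound for sums in a
Hilbert space is due to Pinelis \cite[Theorem~3.5]{Pinelis}, who uses the
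hyperbolic cosine of the norm together with a differential inequality; see
\cite{JS} for a recent treatment by reduction to the plane. We use instead
Hoeffding's chord argument \cite{Hoeffding}, applied to the squared norm.
Convexity in the squared norm serves a similar purpose in online learning
\cite[Definition~2(d)]{OP}.
\vskip .1in

Section~\ref{s:bary} fixes the notation. Section~\ref{s:template} states the
two theorems and proves the lemma behind each. Section~\ref{s:appli} gives a
confidence region and shows that the error bound has the optimal exponent. The
theorems are deduced from the lemmas in the Appendix.

\section{Wasserstein barycenters: notation and basic facts}\label{s:bary}

We write $\Pro_2(\R^d)$ for the Borel probability measures on $\R^d$ with a
finite second moment, and $T_\#\mu$ for the law of $T(Z)$ when $Z\sim\mu$. The
Wasserstein distance is given by
\[
W_2^2(\mu,\nu)=\min\{\E|X-Y|^2:\ X\sim\mu,\ Y\sim\nu\}.
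\]
The minimum is attained, by weak compactness of the set of couplings
\cite[Theorem~4.1]{Villani}. Once $\mu$ is fixed, $H$ denotes the separable
Hilbert space $L^2(\mu;\R^d)$, with norm $\|\cdot\|$ and inner product
$\langle\cdot,\cdot\rangle$. The coupling $(S(Z),T(Z))$ shows that
\begin{equation}\label{eq:lip}
W_2(S_\#\mu,T_\#\mu)\le\|S-T\|\qquad(S,T\in H).
\end{equation}

\begin{definition}
Let $\mu_1,\dots,\mu_J\in\Pro_2(\R^d)$ carry positive weights
$\lambda_1,\dots,\lambda_J$ with sum $1$. A \emph{barycenter} is a minimizer
over $\Pro_2(\R^d)$ of
\[
F(\nu)=\sum_{j=1}^J\lambda_jW_2^2(\nu,\mu_j).
\]
The \emph{iterated barycenter} is $\nu_J$, where $\nu_1=\mu_1$ and $\nu_{k+1}$
is the barycenter of $\nu_k$ and $\mu_{k+1}$ with weights proportional to
$\lambda_1+\dots+\lambda_k$ and $\lambda_{k+1}$.
\end{definition}

We assume nothing about the existence or uniqueness of barycenters. We shall
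need the Euclidean identity
\begin{equation}\label{eq:var}
\sum_j\lambda_j|y-x_j|^2=\Big|y-\sum_j\lambda_jx_j\Big|^2
+\sum_{i<j}\lambda_i\lambda_j|x_j-x_i|^2,
\end{equation}
which is checked by expanding the squares.

\section{Deformed copies of a template}\label{s:template}

From now on $\Omega\subset\R^d$ is open, and the template is any
$\mu\in\Pro_2(\R^d)$ with $\mu(\Omega)=1$.

\subsection{Admissible families}

Let $GCF(\Omega)$ be the set of gradients $\nabla f$ of differentiable
functions $f:\Omega\to\R$ that are convex, in the sense that
\begin{equation}\label{eq:tangent}
B_f(u,v):=f(v)-f(u)-\nabla f(u)\cdot(v-u)\ge0\qquad(u,v\in\Omega).
\end{equation}

\begin{definition}[\cite{BLL}]
A family of bijections of $\Omega$ is \emph{admissible} if it contains $\id$
and if $S\circ T^{-1}\in GCF(\Omega)$ for any two of its members $S$ and $T$.
\end{definition}

The members of such a family and their inverses are gradients, hence Borel
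maps. The increasing homeomorphisms of an interval form an admissible family.
So do their coordinatewise products, and the increasing radial homeomorphisms
of $\R^d$.

\subsection{Barycenter of admissibly deformed measures}

The first theorem is the averaging formula of \cite[Theorem~4.2]{BLL}, without
the assumption that $\mu$ has a density.

\begin{theorem}\label{th:average}
Let $T_1,\dots,T_J\in H$ belong to an admissible family, and put
$\overline T=\sum_j\lambda_jT_j$. Then $\overline T_\#\mu$ is the unique
barycenter of the measures $\mu_j=(T_j)_\#\mu$ with weights $\lambda_j$. It is
also their iterated barycenter.
\end{theorem}

Admissibility enters through the next lemma: two deformations are closest when
they are evaluated at the same random point.

\begin{lemma}\label{lem:tangent}
Let $T:\Omega\to\Omega$ and $S=\nabla f\circ T$ belong to $H$, where
$\nabla f\in GCF(\Omega)$. If $Z$ and $Z'$ both have law $\mu$, then
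\[
\E|S(Z)-T(Z')|^2\ge\|S-T\|^2,
\]
and equality forces $S(Z)=S(Z')$ almost surely.
\end{lemma}

\begin{proof}
The variables $U=T(Z)$ and $V=T(Z')$ have the same law. For a fixed
$a\in\Omega$, \eqref{eq:tangent} places $f(U)-f(a)$ between
$\nabla f(a)\cdot(U-a)$ and $S(Z)\cdot(U-a)$, so $f(U)$ is integrable. Since
$\E|U|^2=\E|V|^2$ and $\E f(U)=\E f(V)$,
\[
\E|S(Z)-T(Z')|^2-\|S-T\|^2=-2\,\E[\nabla f(U)\cdot(V-U)]
=2\,\E B_f(U,V)\ge0 .
\]
If equality holds, then almost surely the nonnegative function $B_f(U,\cdot)$
vanishes at $V$. Its gradient vanishes there too, that is,
$\nabla f(V)=\nabla f(U)$.
\end{proof}

\begin{remark}
All our results also hold when $\Omega$ is a convex Borel set with nonempty
interior, such as a closed interval, with derivatives taken within $\Omega$.
Only the last sentence of the proof needs a change. Let $\ell_u$ be the affine
function tangent to $f$ at $u$, and suppose that $\ell_u(v)=f(v)$.
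Differentiating $\ell_u\le f$ at $v$ along segments gives $\ell_u\le\ell_v$ on
$\Omega$. Then $\ell_v(u)=f(u)$, so by symmetry $\ell_u=\ell_v$.
\end{remark}

\subsection{Estimation of the template}

Let $T$ be a jointly measurable random map with values in an admissible
family, such that $\E\|T\|<\infty$. It is a random element of $H$, and by
Fubini's theorem its mean in $H$ is $\varphi(x)=\E\,T(x)$. Given independent
copies $T_1,T_2,\dots$ of $T$, let $\mu_B$ be the barycenter of
$(T_1)_\#\mu,\dots,(T_J)_\#\mu$ with weights $1/J$.

\begin{theorem}\label{th:main}
If $\varphi=\id$, then $W_2(\mu_B,\mu)\to0$ almost surely as $J\to\infty$. If
in addition $\|T-\id\|\le M$ almost surely for some $M>0$, then for all
$J\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:main}
\pr\big(W_2(\mu_B,\mu)\ge\varepsilon\big)
\le2\inf_{t>0}\big(e^{-t\varepsilon}\cosh(tM)\big)^J
\le2\exp\Big(-\frac{J\varepsilon^2}{2M^2}\Big).
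\end{equation}
\end{theorem}

The setting of \cite{BLL}, where $T$ is bounded and $\mu$ has a density and
compact support, is a special case. The error bound is printed there as
\begin{equation}\label{eq:printed}
2\exp\Big(-\frac{J\varepsilon^2}{M^2(1+c\varepsilon/M)}\Big),
\end{equation}
with an unspecified constant $c$. A factor $2$ is missing from the
denominator: Section~\ref{s:sharp} shows that \eqref{eq:printed} fails for
every $c$. With that factor restored, it follows from \eqref{eq:main} for
every $c\ge0$.
\vskip .1in

The probabilistic content of the theorem lies in the following one-step
estimate.

\begin{lemma}\label{lem:chord}
Let $\xi$ be a centered random element of $H$ with $\|\xi\|\le M$ almost
surely. For all $s\in H$ and $t>0$,
\[
\E\cosh(t\|s+\xi\|)\le\cosh(t\|s\|)\cosh(tM).
\]
\end{lemma}

\begin{proof}
The function $g(u)=\cosh(t\sqrt u)=\sum_k t^{2k}u^k/(2k)!$ is increasing and
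convex on $[0,\infty)$. With $r=\|s\|$, we have
$\|s+\xi\|^2\le Q:=r^2+M^2+2\langle s,\xi\rangle$. The variable $Q$ lies in
the interval $[(r-M)^2,(r+M)^2]$, and its mean is the midpoint. Bounding $g$
by its chord on this interval gives
\[
\E g(Q)\le\tfrac12\cosh\big(t(r-M)\big)+\tfrac12\cosh\big(t(r+M)\big)
=\cosh(tr)\cosh(tM).\qedhere
\]
\end{proof}

\section{Statistical consequences}\label{s:appli}

Nothing in this section is needed for the proofs of the two theorems.

\subsection{A confidence ball for the template}

Suppose that $\varphi=\id$ and $\|T-\id\|\le M$, and let $0<\alpha<1$. By
\eqref{eq:main}, the Wasserstein ball with center $\mu_B$ and radius
$M\sqrt{2\log(2/\alpha)/J}$ contains $\mu$ with probability at least
$1-\alpha$, in every dimension. By Theorem~\ref{th:average}, its center can be
computed from $J-1$ barycenters of two measures.

\subsection{Optimality of the exponent}\label{s:sharp}

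Take $\Omega=(0,1)$, let $\mu$ be uniform on $[1/4,3/4]$, and put
$h(x)=x(1-x)$ and $M=\|h\|$. For $|a|\le1$, the map $\id+ah$ is an increasing
homeomorphism of $\Omega$. Let $T_j=\id+\sigma_jh$, where the $\sigma_j$ are
independent uniform signs, and let $\overline\sigma$ be the average of
$\sigma_1,\dots,\sigma_J$. All the hypotheses of \cite{BLL} hold.
Theorem~\ref{th:average} gives $\mu_B=(\id+\overline\sigma h)_\#\mu$, so by
\eqref{eq:lip} and Lemma~\ref{lem:tangent},
\[
W_2(\mu_B,\mu)=M|\overline\sigma| .
\]

Choose $\varepsilon=2M/\sqrt J$. By the central limit theorem,
$\pr(W_2(\mu_B,\mu)\ge\varepsilon)$ tends to
$\pr(|\mathcal N(0,1)|\ge2)>0.045$. The expression \eqref{eq:printed} tends to
$2e^{-4}<0.037$, whatever $c$ is. Hence it is not an upper bound.

Now keep $\varepsilon$ fixed. Cram\'er's theorem for coin tossing states that
\[
\pr(M\overline\sigma\ge\varepsilon)^{1/J}\longrightarrow
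\inf_{t>0}e^{-t\varepsilon}\cosh(tM).
\]
Every value of $M$ is reached by dilating the example. Therefore any bound of
the form $2\rho(\varepsilon,M)^J$ that holds for all $J$ under the hypotheses
of \cite{BLL} is implied by the first inequality in \eqref{eq:main}.

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{th:average}]
Let $\nu\in\Pro_2(\R^d)$ and $Y\sim\nu$. For each $j$, draw $X_j$
conditionally on $Y$ so that $(Y,X_j)$ is an optimal coupling of $\nu$ and
$\mu_j$. Then $X_j=T_j(Z_j)$, where $Z_j=T_j^{-1}(X_j)$ has law $\mu$. Using
in turn \eqref{eq:var}, Lemma~\ref{lem:tangent}, \eqref{eq:var} again and
\eqref{eq:lip}, we get
\begin{align*}
F(\nu)&=\E\Big|Y-\sum_j\lambda_jT_j(Z_j)\Big|^2
+\sum_{i<j}\lambda_i\lambda_j\,\E|T_j(Z_j)-T_i(Z_i)|^2\\
&\ge\sum_{i<j}\lambda_i\lambda_j\|T_j-T_i\|^2
=\sum_j\lambda_j\|\overline T-T_j\|^2
\ge F(\overline T_\#\mu).
\end{align*}
So $\overline T_\#\mu$ is a barycenter. If $\nu$ is also one, the first
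inequality is an equality term by term. Then, almost surely,
$Y=\sum_j\lambda_jT_j(Z_j)$, and $T_j(Z_j)=T_j(Z_1)$ for every $j$ by
Lemma~\ref{lem:tangent}. Hence $Y=\overline T(Z_1)$ and
$\nu=\overline T_\#\mu$.
\vskip .1in

It remains to treat the iterated barycenter, which Theorem~\ref{th:main} does
not require. Put $A_k=\sum_{j\le k}\lambda_jT_j/\sum_{j\le k}\lambda_j$. Since
$GCF(\Omega)$ is a convex set, $A_k\circ T_{k+1}^{-1}\in GCF(\Omega)$. The
argument above therefore applies to the ordered pair $(T_{k+1},A_k)$: instead
of inverting $A_k$, draw $Z_2$ from the conditional law of $\mu$ given
$A_k=X_2$. By induction, $\nu_k=(A_k)_\#\mu$ for every $k$, and
$A_J=\overline T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The elements $\xi_j=T_j-\id$ of $H$ are i.i.d.\ and centered. Put
$S_J=\xi_1+\dots+\xi_J$. By Theorem~\ref{th:average},
$\mu_B=(\id+S_J/J)_\#\mu$. By \eqref{eq:lip}, $W_2(\mu_B,\mu)$ is thus a
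continuous function of $S_J$, hence measurable, and
\[
W_2(\mu_B,\mu)\le\|S_J\|/J .
\]

Suppose first that $\|\xi_j\|\le M$. Applying Lemma~\ref{lem:chord}
conditionally, one summand at a time, gives
$\E\cosh(t\|S_J\|)\le\cosh(tM)^J$. By Markov's inequality and
$\cosh x\ge e^x/2$,
\[
\pr(\|S_J\|\ge J\varepsilon)\le2\big(e^{-t\varepsilon}\cosh(tM)\big)^J .
\]
This is the first inequality in \eqref{eq:main}. The second follows from
$\cosh x\le e^{x^2/2}$ with $t=\varepsilon/M^2$. The bound is summable in $J$,
so $S_J/J\to0$ almost surely by the Borel--Cantelli lemma.

If we only know that $\E\|\xi_1\|<\infty$, fix an integer $K\ge1$ and put
$\eta_j=\xi_j\mathbf 1_{\{\|\xi_j\|>K\}}$. The elements
$\xi_j-\eta_j+\E\eta_j$ are i.i.d., centered and bounded, so their averages
tend to $0$ almost surely by the previous paragraph. The strong law of large
numbers for the real variables $\|\eta_j\|$ then gives
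$\limsup_J\|S_J\|/J\le2\,\E\|\eta_1\|$ almost surely. The right side tends to
$0$ as $K\to\infty$.
\end{proof}

\end{document}
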